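\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}{Definition}[section]

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\wst}{\mathsf{WST}}
\newcommand{\wsf}{\mathsf{WSF}}
\newcommand{\mix}{\mathsf{Mix}}
\newcommand{\Sk}{\mathsf S}
\newcommand{\cc}{\boldsymbol c}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\err}{err}

\title{The local limit of weighted spanning trees\\ on arbitrary networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

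\begin{document}
\maketitle

\begin{abstract}
The weighted spanning trees of high degree almost regular electric networks are known to converge locally to the Poisson(1) Galton--Watson tree conditioned to survive. We replace this sufficient condition by an exact one. On every finite network, the total variation distance between a ball of fixed radius in the weighted spanning tree and the same ball in the Poisson tree, averaged over the centre, is within constant factors of an explicit function of the transition matrix. It tends to zero if and only if this matrix is asymptotically doubly stochastic and has almost all of its mass on small entries.

We also identify the local limit without any assumption on the degrees or the conductances. For each $k$, every network has a subgraph with degrees below $k$ such that the weighted spanning tree agrees, up to a proportion $O(k^{-1/2})$ of its edges, with the 1-out model conditioned to have no cycle in this subgraph. The resulting limit theorem treats sparse networks, dense networks and their mixtures at once.
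\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{The Poisson(1) limit}

Around a typical vertex, the uniform spanning tree of a large complete graph looks like the Poisson(1) Galton--Watson tree conditioned to survive \cite{Gri}. We denote this rooted tree by $(\Gamma,o)$. It is also the local limit on all regular graphs of growing degree \cite{NP}, and on their weighted, almost regular analogues \cite{Kusz}. We ask exactly which networks produce $\Gamma$, and what takes the place of $\Gamma$ on the remaining ones.

By a \emph{network} $(G,\cc)$ we mean a connected simple graph $G=(V,E)$ on $2\le N<\infty$ vertices with conductances $c(e)>0$. We put $c(u,v)=0$ for nonadjacent pairs and $C_u=\sum_vc(u,v)$. The transition matrix $P$ has entries $p(u,v)=c(u,v)/C_u$. The \emph{weighted spanning tree} $\wst=\wst(\cc)$ is a spanning tree drawn with probability proportional to the product of its conductances. Throughout, $X$ is an independent uniform vertex, and $B_H(x,r)$ is the ball of radius $r$ around $x$ in $H$.

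K\'usz \cite[Theorem 1.1]{Kusz} proved that $\wst(\cc_n)$ converges locally to $\Gamma$ if the networks are \emph{high degree almost regular}. This means that, for some $\gamma_n$, all but $o(N)$ vertices have $C_v=(1+o(1))\gamma_n$, the average of the $C_v$ is $(1+o(1))\gamma_n$, and $\max_ec_n(e)=o(\gamma_n)$. We show that the relevant quantities are the following.

\begin{defi}
For a vertex $v$, let $b(v)=\sum_up(u,v)$ and $s(v)=\sum_up(u,v)^2$. We set
\[
\sigma=\frac1N\sum_{v}s(v),\qquad \eta=\frac1N\sum_v|b(v)-1|,\qquad
\Delta_r=\frac1N\sum_{x}\dtv\big(B_{\wst}(x,r),B_\Gamma(o,r)\big),
\]
where the balls are considered up to rooted isomorphism.
\end{defi}

\begin{theorem}\label{thm:poisson}
There is an absolute constant $\kappa$ such that, for every network and every $r\ge1$,
\[
\kappa^{-1}(\sigma+\eta)\le\Delta_1\le\Delta_r\le \kappa r^4(\sigma+\eta).
\]
\end{theorem}

\begin{corollary}\label{cor:iff}
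Let $(G_n,\cc_n)$ be any sequence of networks.
\begin{itemize}
\item[a)] The following are equivalent: $\sigma+\eta\to0$; $\Delta_1\to0$; and $\Delta_r\to0$ for every $r$. If they hold, then the local limit of $\wst(\cc_n)$ is $\Gamma$.
\item[b)] If $\sigma\to0$, then the following are equivalent: $\eta\to0$; the local limit of $\wst(\cc_n)$ is $\Gamma$; and the expected proportion of leaves in $\wst(\cc_n)$ tends to $1/e$.
\end{itemize}
\end{corollary}

Both statements are proved in Subsection \ref{sub:res2}. They relate to earlier work as follows.
\begin{itemize}
\item[$\circ$] Corollary \ref{cor:iff} contains \cite[Theorem 1.1]{Kusz}. Indeed, under the hypotheses there, the row vector $f(v)=1-C_v/\gamma_n$ has $\|f\|_1=o(N)$. Since $b-1=fP-f$, we get $\eta\to0$. Also $\sigma\to0$, since all but $o(N)$ rows of $P$ have entries $o(1)$.

Our condition is strictly weaker. Take $n$ layers of $n$ vertices, and join the layers $i$ and $i+1$ completely by edges of conductance $2^i$. Then $\sigma\le1/n$ and $\eta\le4/n$, although no positive proportion of the $C_v$ are comparable.

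\item[$\circ$] The theorems of \cite{NP,Kusz}, and the determinantal version in \cite{NPel}, give sufficient conditions. Theorem \ref{thm:poisson} adds the converse, and for fixed $r$ it gives the order of the error on each individual network. In particular, if most vertices have nearly the right degree distribution, then most vertices have nearly the right law for a ball of any fixed radius. In a) it is essential that we average the distances and not the laws: if the $G_n$ are unweighted trees converging to $\Gamma$, then the local limit is $\Gamma$ while $\sigma\ge1/2$.

\item[$\circ$] The proof shows that the expected proportion of leaves is always at least $1/e-20\sigma$; see \eqref{eq:leaves}. For unit conductances, $\sigma=\E[1/\deg X]$. The bound $1/e-o(1)$ was obtained for graphs of linear degree in \cite{HNT}.
\end{itemize}

\subsection{The local limit on arbitrary networks}

In the \emph{1-out model}, each vertex $u$ independently draws an arrow, which points to $v$ with probability $p(u,v)$. We view the result as a multiset of $N$ undirected edges, and write $|\omega\triangle\omega'|$ for the $\ell^1$ distance of two multisets. This model describes the local statistics of spanning trees on dense graphs \cite{HNT}. It does the same on high degree \emph{almost balanced} networks, in which the typical $C_v$ may vary by a bounded factor \cite[Theorem 2.2 and the remark after it]{Kusz}. For unweighted graphs of minimum degree $k$, M\'esz\'aros and Peled \cite{MP} coupled it with the uniform spanning tree at an expected distance $O(N\log k/\sqrt k)$. On sparse graphs the answer is different: there the limit is the wired spanning forest \cite[Proposition 7.1]{AL}.

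A general network shows both kinds of behaviour, often at the same vertex. They can be separated by a rule that only compares adjacent conductances.

\begin{defi}\label{def:mix}
Let $1\le k\le N$. An edge $e$ is \emph{light} if one of its endpoints meets at least $k$ edges of conductance at least $c(e)$. If there is no such edge, we declare one arbitrary edge light. The other edges are \emph{heavy}. The \emph{mixed model} $\mix_k$ is the 1-out model conditioned on the event that each of its directed cycles, including those of length two, uses a light edge.
\end{defi}

Every vertex meets fewer than $k$ heavy edges, as otherwise the weakest of them would be light.

\begin{theorem}\label{thm:mix}
The following hold on every network.
\begin{itemize}
\item[a)] For each $1\le k\le N$ there is a coupling with $\E|\wst\triangle\mix_k|\le 40N/\sqrt k$.
\item[b)] The smallest expected distance between $\wst$ and the 1-out model, over all couplings, lies between $\frac12\tr P^2$ and $10\sqrt{N\tr P^2}$.
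\end{itemize}
\end{theorem}

By b), the plain 1-out model is within $o(N)$ edges of $\wst$ if and only if $\tr P^2=o(N)$, and in that case their local statistics agree by \eqref{eq:lip} below. As $\tr P^2\le N\sigma$, this removes the balance assumption from the comparison in \cite{Kusz}.

To pass to the limit in a), we summarize a network by a random graph of bounded degree.

\begin{defi}
Let $m(v)$ be the total conductance of the light edges at $v$. Each $v$ with $m(v)>0$ independently picks one of these edges with probability proportional to its conductance, and turns it into an arrow from $v$ of conductance $m(v)$. If more than $k$ arrows point to the same vertex, we detach them from it and call them \emph{loose}. The \emph{$k$-sketch} $\Sk_k(\cc)$ consists of the vertices, the heavy edges and the arrows.
\end{defi}

Rooted sketches converge if, for each radius, their balls are eventually isomorphic through isomorphisms under which all ratios $c(e)/c(f)$ converge in $[0,\infty]$. A limit sketch carries these ratios in place of conductances. The degrees are at most $2k$, so the resulting space is compact. Hence every sequence of networks with $N\to\infty$ has a subsequence along which $(\Sk_k(\cc_n),X)$ converges in law for every $k$.

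\begin{defi}\label{def:wsf}
For a finite vertex set $U$ of a sketch $\Sk$, take the heavy edges meeting $U$ and the arrows whose tail is in $U$. Move the heads of these arrows, and all endpoints outside $U$, to a new vertex $\rho$. Call the result $U^{\mathrm w}$. We obtain $\wsf(\Sk)$ from the weak limit of $\wst(U^{\mathrm w})$ along an exhaustion by putting the edges and arrows back in their places, deleting the loose arrows and forgetting directions.
\end{defi}

Lemma \ref{lem:wsf} shows that this makes sense even when some ratios are $0$ or $\infty$.

\begin{theorem}\label{thm:limit}
Let $(G_n,\cc_n)$ be any sequence of networks with $|V(G_n)|\to\infty$ such that, for each $k$, $(\Sk_k(\cc_n),X)$ converges in law to some $(\Sk_k,o)$. Then $\wst(\cc_n)$ has a local limit if and only if
\[
\lim_{k\to\infty}\E\deg_{\wsf(\Sk_k)}(o)=2 .
\]
In this case, the local limit is the weak limit, as $k\to\infty$, of the component of $o$ in $\wsf(\Sk_k)$.
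\end{theorem}

Theorems \ref{thm:mix} and \ref{thm:limit} are proved in Subsection \ref{sub:res3}. The known descriptions correspond to extreme cases. If the degrees are bounded, then $\Sk_k$ has no arrows for large $k$, and we get the wired spanning forest of \cite{AL}. If the graphs are unweighted with minimum degree tending to infinity, then $\Sk_k$ has only arrows, and we get the 1-out model. If all ratios between distinct edges are $0$ or $\infty$, then the forests are wired minimal spanning forests, as in \cite{AS}.

For an example in between, give conductance $1$ to the edges of the torus $\mathbb Z_n^d$, and conductance $a/N$ to every other pair of vertices, with $a>0$ fixed. For $k>2d$, the sketch $\Sk_k$ consists of copies of $\mathbb Z^d$ joined by arrows in a tree-like way, and the proportion of loose arrows vanishes as $k\to\infty$. The local limit is obtained by sampling in each copy an independent rooted spanning forest with killing rate $a$, and keeping the arrows that leave the roots.

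We do not claim that the factor $r^4$ in Theorem \ref{thm:poisson} or the rate $k^{-1/2}$ in Theorem \ref{thm:mix} is optimal.

\subsection{Outline}

Section \ref{sec:poisson} starts with the background and then treats Theorem \ref{thm:poisson}. Its upper bound comes from an estimate for the probability of each single labelled ball. Its lower bound comes from the spectrum of the transfer current matrix at a vertex. Section \ref{sec:general} treats Theorems \ref{thm:mix} and \ref{thm:limit}, and uses only the background from Section \ref{sec:poisson}. In each section we first derive the results from a few lemmata, and prove the lemmata afterwards.

\section{The criterion for the Poisson(1) limit}\label{sec:poisson}

\subsection{Background}

We write $f(S)=\sum_{v\in S}f(v)$, and likewise $p(u,S)$ and $c(S,S')$. Let $D=\diag(C_v)$, let $A=(c(u,v))_{u,v}$, and let $L=D-A$ be the Laplacian. For an oriented edge $e=uv$, put $\nabla_e=\one_u-\one_v$. The symbol $\preceq$ denotes the positive semidefinite order, and $\|\cdot\|_{\mathrm{HS}}$ the Hilbert--Schmidt norm.

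\subsubsection{Weighted spanning trees}

The facts listed here allow parallel edges. Let $Z(G)$ be the total weight of the spanning trees of $G$, and let $G/J$ be obtained by identifying the vertices of a nonempty set $J$. The matrix-tree theorem says that $Z(G/J)$ is the principal minor of $L$ on $V\setminus J$. The entries of the adjugate of this submatrix are polynomials in the conductances with nonnegative coefficients \cite{Cha}.

Suppose that vectors $(g_j)$ span a Euclidean space $\mathcal X$, and choose a basis from them with probability proportional to its squared determinant. This is the \emph{determinantal measure} of the subspace $\{(\langle f,g_j\rangle)_j:f\in\mathcal X\}$, and its kernel is the orthogonal projection onto that subspace \cite{Lyo}. The vectors $g_e=\sqrt{c(e)}\nabla_e$ give $\wst$ \cite{BP}. In this case the subspace is the \emph{star space}, and the projection $Y$ is the \emph{transfer current matrix}. We use the following facts.
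\begin{itemize}
\item[(F1)] The number of edges of $\wst$ in a given set is a sum of independent Bernoulli variables, whose means are the eigenvalues of the restriction of $Y$ to that set \cite[Theorem 7]{HKPV}.
\item[(F2)] If one subspace is contained in another, then their determinantal measures can be coupled so that the first random set is contained in the second \cite[Theorem 6.2]{Lyo}. In particular, there is a coupling with $\wst(G/J)\subseteq\wst(G)$.
\item[(F3)] If $G'$ is a connected subnetwork of $G$, then there is a coupling with $\wst(G)\cap E(G')\subseteq\wst(G')$; see \cite{FM} and \cite[Lemma 10.3]{LP}.
\end{itemize}
We also use Kirchhoff's formula $\P(e\in\wst)=c(e)\mathcal R_{\mathrm{eff}}(e)$, and the fact that the path in $\wst$ from $v$ to $\rho$ is a loop-erased random walk \cite[Chapter 4]{LP}.

\subsubsection{Local limits}

The ball $B_H(x,r)$ consists of the vertices within distance $r$ of $x$ and the edges that have an endpoint within distance $r-1$. For trees this is the usual induced ball. Random finite graphs $H_n$ converge locally to a random locally finite rooted graph if the laws of the $r$-balls around $X$ converge to those around the root, for every $r$. If the variables $\deg_{H_n}(X)$ are uniformly integrable, then the sizes of these balls are tight \cite[Theorem 3.1]{BLS}.

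The tree $\Gamma$ is an infinite path starting at $o$, with an independent Poisson(1) Galton--Watson tree at each of its vertices. If $T$ is a rooted tree of height $r$, with $j$ vertices at depth $r$ and $i$ other vertices, then \cite[Subsection 1.2]{NP}
\begin{equation}\label{eq:gamma}
\P(B_\Gamma(o,r)\cong T)=\frac{je^{-i}}{|\mathrm{Stab}_T|},
\end{equation}
where $\mathrm{Stab}_T$ is the group of root preserving automorphisms. We write $|T|$ for the number of vertices of $T$.

\subsection{Proofs of the results}\label{sub:res2}

\subsubsection{The upper bound}

We need to know how $Z(G)$ changes when a set of vertices is deleted or identified.

\begin{lemma}\label{lem:delete}
Every network has a function $w:V\to[0,\infty)$ with $w(V)\le2\tr P^2\le2N\sigma$ such that
\begin{itemize}
\item[a)] $\E\deg_{\wst}(v)\le1+b(v)+w(v)$ for every $v$;
\item[b)] for every nonempty $I\subsetneq V$,
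\[
\frac{Z(G-I)}{Z(G)}\ge\frac{e^{-b(I)}}{\prod_{v\in I}C_v}\big(1-2w(I)-16|I|s(I)\big).
\]
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:identify}
For every weighted simple graph, connected or not, and every nonempty $J\subseteq V$,
\[
Z(G/J)\prod_{a\in J}C_a\ge Z(G)\,c(J,V\setminus J).
\]
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:poisson}]
\emph{A single labelled ball.} Let $H\subseteq G$ be a tree of height $r$ rooted at $x$. Let $J$ be its set of vertices at depth $r$, and let $I=V(H)\setminus J$. A spanning tree has $H$ as its $r$-ball around $x$ exactly when it is the union of $H$ and a spanning tree of $(G-I)/J$. We apply Lemma \ref{lem:identify} to $G-I$, whose vertex conductances are at most $C_v$, and then Lemma \ref{lem:delete} b). This gives
\[
\P(B_{\wst}(x,r)=H)\ge\frac{\prod_{e\in H}c(e)}{\prod_{v\in V(H)}C_v}\,c(J,V\setminus V(H))\,e^{-b(I)}\big(1-2w(I)-16|I|s(I)\big)^+ .
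\]
For $a\in J$, let $\vec H_a$ be the set of edges of $H$ directed towards $a$. Each vertex other than $a$ is the tail of exactly one of them, and $c(a,V\setminus V(H))=C_a(1-p(a,V(H)))$. Therefore
\begin{equation}\label{eq:ball}
\P(B_{\wst}(x,r)=H)\ge e^{-|I|}\sum_{a\in J}\big(1-\err(H,a)\big)^+\prod_{(u,v)\in\vec H_a}p(u,v),
\end{equation}
where
\[
\err(H,a)=p(a,V(H))+\sum_{v\in I}\big(|b(v)-1|+2w(v)+16|I|s(v)\big).
\]

\emph{Summing over the labels.} Put $q(u,v)=p(u,v)/\max(1,b(v))$. The row and column sums of $q$ are at most $1$, so its operator norm is at most $1$. Moreover, $\|q\|_{\mathrm{HS}}^2\le\|P\|_{\mathrm{HS}}^2=N\sigma$. Since $b(V)=N$, we have
\begin{equation}\label{eq:deficit}
N-\sum_{u,v}q(u,v)=\sum_v(1-b(v))^+=N\eta/2 .
\end{equation}
Fix a rooted tree $(T,o)$ of height $r$ and a vertex $a$ at depth $r$. Define a measure on all maps $\varphi:V(T)\to V$ by
\[
\pi_a(\varphi)=\frac1N\prod_{(i,j)\in\vec T_a}q(\varphi_i,\varphi_j).
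\]
Summing over the image of a leaf produces a factor of at most $1$. This has three consequences.
\begin{itemize}
\item[$\circ$] We have $\pi_a(\varphi_i=v)\le1/N$ for all $i$ and $v$.
\item[$\circ$] The total mass of $\pi_a$ is at least $1-|T|\eta/2$. Indeed, if we build $T$ leaf by leaf, then by \eqref{eq:deficit} each step loses mass at most $\eta/2$.
\item[$\circ$] If $i$ and $j$ are at distance $\ell\ge1$, then $\pi_a(\varphi_i=u,\varphi_j=v)\le N^{-1}(q_1\cdots q_\ell)(u,v)$, where each factor is $q$ or $q^{\top}$. The Cauchy--Schwarz inequality gives $\int p(\varphi_i,\varphi_j)\,d\pi_a\le\sigma$. For $\ell\ge2$ it also gives $\pi_a(\varphi_i=\varphi_j)\le N^{-1}\tr(q_1\cdots q_\ell)\le\sigma$. For $\ell=1$, the event $\varphi_i=\varphi_j$ has measure zero.
\end{itemize}
Let
\[
g_a(x)=N\sum_{\varphi\text{ injective},\ \varphi_o=x}\pi_a(\varphi)\big(1-\err(\varphi(T),\varphi_a)\big)^+ .
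\]
By the three properties, $0\le g_a\le1$ and
\[
\frac1N\sum_x(1-g_a(x))\le\frac{|T|\eta}2+\binom{|T|}2\sigma+|T|\sigma+|T|\big(\eta+4\sigma+16|T|\sigma\big)\le22|T|^2(\sigma+\eta).
\]

\emph{Summing over the shapes.} Each copy of $T$ rooted at $x$ is the image of $|\mathrm{Stab}_T|$ injective maps. Thus \eqref{eq:ball}, \eqref{eq:gamma} and $p\ge q$ give
\[
\P(B_{\wst}(x,r)\cong T)\ge\P(B_\Gamma(o,r)\cong T)\,\bar g(x),
\]
where $\bar g$ is the average of the $g_a$ over the vertices $a$ at depth $r$. The total variation distance is the sum over $T$ of $\big(\P(B_\Gamma(o,r)\cong T)-\P(B_{\wst}(x,r)\cong T)\big)^+$. Hence
\[
\Delta_r\le22(\sigma+\eta)\,\E|B_\Gamma(o,r)|^2 .
\]
Generation $j$ of $\Gamma$ has mean $j+1$ and variance $j(j+1)/2$, so $\E|B_\Gamma(o,r)|^2=O(r^4)$.
\end{proof}

\subsubsection{The lower bound}

Let $Y_x$ be the restriction of $Y$ to the edges at $x$, oriented away from $x$ and indexed by the neighbours of $x$. The unit vector $z_x=(\sqrt{p(x,u)})_u$ lies in the star space, so it is an eigenvector of $Y_x$ with eigenvalue $1$. Denote the other eigenvalues by $\lambda_2(x)\ge\lambda_3(x)\ge\dots$, padded with zeros. By (F1), $\deg_{\wst}(x)-1$ is a sum of independent Bernoulli variables with these means.

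\begin{lemma}\label{lem:eigen}
Suppose that $N\ge3$, and let $u$ be a neighbour of $x$.
\begin{itemize}
\item[a)] For $i\ge2$, the $i$th largest entry of $p(\cdot,x)$ is at most $2\lambda_i(x)$.
\item[b)] We have $p(u,x)(1-p(x,u))\le2\lambda_2(x)$.
\item[c)] If $C_x\ge C_u$, then $p(x,u)\le2\lambda_2(x)$.
\end{itemize}
\end{lemma}

The next lemma is a variant of the lower bound of Barbour and Hall \cite{BH}.

\begin{lemma}\label{lem:bernoulli}
Let $\xi$ be a finite sum of independent Bernoulli variables with means $\lambda_i$. Put $\mu=\sum_i\lambda_i$ and $\nu=\sum_i\lambda_i^2$. Then $\min(1,\nu+|\mu-1|)\le38e\,\dtv(\xi,\mathrm{Poisson}(1))$.
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:poisson}]
The inequality $\Delta_1\le\Delta_r$ is clear. If $N=2$, then $\sigma+\eta=1$ and $\Delta_1=1-1/e$. So let $N\ge3$. Put $\mu(x)=\sum_{i\ge2}\lambda_i(x)$ and $\nu(x)=\sum_{i\ge2}\lambda_i(x)^2$. By Lemma \ref{lem:bernoulli},
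\[
\Xi:=\sum_x\min\big(1,\nu(x)+|\mu(x)-1|\big)\le38eN\Delta_1 .
\]
Call $x$ \emph{good} if $\nu(x)<1/64$; then $\lambda_2(x)<1/8$. The set $S$ of the other vertices has $|S|\le64\,\Xi$.

We claim that $p(x,u)\le1/2$ whenever $x$ and $u$ are good. Suppose not. Lemma \ref{lem:eigen} c) at $x$ forces $C_u>C_x$, and then c) at $u$ gives $p(u,x)<1/4$. Now b) at $u$ gives $2\lambda_2(u)\ge3/8$, a contradiction.

By the claim and b), $p(u,x)\le4\lambda_2(x)$ for good $u$ and $x$. We use this for the largest entry of the column $p(\cdot,x)$ if its row is good, and we use a) for the other entries. This gives
\[
\sum_{u,x\notin S}p(u,x)^2\le\sum_{x\notin S}20\nu(x)\le20\,\Xi,
\qquad\text{and hence}\qquad
\tr P^2\le20\,\Xi+2|S|\le148\,\Xi .
\]
Lemma \ref{lem:delete} a) says that $b(x)\ge\mu(x)-w(x)$. Therefore
\[
N\eta=2\sum_x(1-b(x))^+\le2\,\Xi+2w(V)\le594\,\Xi .
\]
Finally, the rows indexed by $S$ contribute at most $|S|$ to $\sum_{u,x}p(u,x)^2$, and the columns indexed by $S$ contribute at most $b(S)\le|S|+N\eta$. Thus $N\sigma\le20\,\Xi+2|S|+N\eta\le742\,\Xi$.
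\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Part a) follows from Theorem \ref{thm:poisson}. In b), the first statement implies the second by a), and the second implies the third. For the last implication, note that $x$ is a leaf with probability $C_xZ(G-x)/Z(G)$. Lemma \ref{lem:delete} b), Jensen's inequality and $\E b(X)=1$ give
\begin{equation}\label{eq:leaves}
\P(\deg_{\wst}(X)=1)\ge\E e^{-b(X)}-20\sigma\ge e^{-1}-20\sigma .
\end{equation}
So the third statement implies $\E e^{-b(X)}\to e^{-1}$. The function $e^{-y}$ exceeds its tangent at $y=1$ by an amount bounded away from zero outside any neighbourhood of $1$. Hence $b(X)\to1$ in probability, and $\eta=2\E(1-b(X))^+\to0$.
\end{proof}

\subsection{Proofs of the lemmata}

\subsubsection{Deleting and identifying vertices}

Nachmias and Peres \cite{NP} observed that a pointwise lower bound on resistances which nearly matches Foster's formula must be accurate on most edges. We use a matrix form of this idea. The underlying expansion of the inverse Laplacian is familiar from estimates on commute times \cite{LRH}.

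\begin{proof}[Proof of Lemma \ref{lem:delete}]
Let $\phi_i$ be orthonormal eigenvectors of $D^{-1/2}AD^{-1/2}$, with eigenvalues $1=\theta_1>\theta_2\ge\dots\ge\theta_N\ge-1$. Set
\[
R_0=D^{-1}+D^{-1}AD^{-1},\qquad R_1=D^{-1/2}\sum_{i\ge2}\frac{\theta_i^2}{1-\theta_i}\phi_i\phi_i^{\top}D^{-1/2}.
\]
Then $0\preceq R_0\preceq2D^{-1}$ and $R_1\succeq0$. Since $1+\theta+\theta^2/(1-\theta)=1/(1-\theta)$, we have $L(R_0+R_1)f=f$ for every $f$ with zero sum. Define $w(v)=\sum_{e\ni v}c(e)\nabla_e^{\top}R_1\nabla_e$. Then
\[
w(V)=2\tr(LR_1)=2\sum_{i\ge2}\theta_i^2\le2\tr P^2\le2N\sigma .
\]
For $e=uv$, we have $c(e)\nabla_e^{\top}R_0\nabla_e=p(u,v)+p(v,u)-2p(u,v)p(v,u)$. Kirchhoff's formula now gives a).

In b) we may assume that the right-hand side is positive. Put $W=V\setminus I$, and $\beta_u=p(u,I)$ for $u\in W$. The Cauchy--Schwarz inequality gives $\sum_u\beta_u^2\le|I|s(I)<1/16$, so $\beta_u<1/4$.

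Let $L^I$ be the Laplacian of the edges meeting $I$, and let $F$ be its Schur complement on $W$. Thus $f^{\top}Ff$ is the minimum of $\tilde f^{\top}L^I\tilde f$ over the extensions $\tilde f$ of $f\in\mathbb R^W$ to $V$. It follows that $F\succeq0$, that $F\one=0$, and that $F\preceq L^I$ after padding with zeros. Extending by zero shows that $F\preceq B:=\diag(c(u,I))_{u\in W}$.

The Schur complement of $L$ on $W$ is the sum of $F$ and the Laplacian of $G-I$. Fix $\rho\in W$. Invert $L$ on $V\setminus\{\rho\}$, pad the inverse with zeros, and let $g$ be the restriction of the result to $W$. On $W\setminus\{\rho\}$, the matrix $g$ is the inverse of that Schur complement. The matrix-tree theorem gives
\[
\frac{Z(G-I)}{Z(G)}=\frac{\det(\Id-gF)}{\det L_{II}}\ge\frac{\det(\Id-F^{1/2}gF^{1/2})}{\prod_{v\in I}C_v},
\]
where we used Hadamard's inequality for $L_{II}$. The matrices $g$ and $(R_0+R_1)_{WW}$ define the same bilinear form on vectors with zero sum, and the columns of $F^{1/2}$ are such vectors. Hence $F^{1/2}gF^{1/2}=K_0+K_1$, where $K_j=F^{1/2}(R_j)_{WW}F^{1/2}\succeq0$.

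As $F\preceq B$, the ordered eigenvalues of $K_0$ are at most those of $B^{1/2}(R_0)_{WW}B^{1/2}$. The latter matrix has trace $\sum_u\beta_u\le b(I)$ and is $\preceq2\diag(\beta_u)$. So the eigenvalues of $K_0$ lie in $[0,1/2]$, their sum is at most $b(I)$, and the sum of their squares is at most $4|I|s(I)$. Since $\log(1-y)\ge-y-y^2$ on $[0,1/2]$,
\[
\det(\Id-K_0)\ge\exp\big(-b(I)-4|I|s(I)\big).
\]
Next, $\tr K_1\le\tr(L^IR_1)\le w(I)$. The positive semidefinite matrix $(\Id-K_0)^{-1/2}K_1(\Id-K_0)^{-1/2}$ therefore has trace at most $2w(I)<1$, and
\[
\det(\Id-K_0-K_1)\ge\det(\Id-K_0)\,(1-2w(I)).
\]
The last three displays prove b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:identify}]
We may assume that $G$ is connected and that $U=V\setminus J$ is nonempty. The Schur complement of $L$ on $J$ is $\widetilde L=L_{JJ}-F$, where $F=A_{JU}L_{UU}^{-1}A_{UJ}\succeq0$. It is positive semidefinite, $\widetilde L\one=0$, and each of its principal minors of order $|J|-1$ equals $Z(G)/Z(G/J)$. In particular, $\one^{\top}F\one=\one^{\top}L_{JJ}\one=c(J,U)$.

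Put $y=c(J,U)/\sum_{a\in J}C_a$. The Rayleigh quotient of $D_{JJ}^{-1/2}FD_{JJ}^{-1/2}$ at $D_{JJ}^{1/2}\one$ is $y$, so the trace of this matrix is at least $y$. Consequently $\widehat L=D_{JJ}^{-1/2}\widetilde LD_{JJ}^{-1/2}$ has trace at most $|J|-y$. As $\widehat L$ is singular, the sum of its principal minors of order $|J|-1$ is the product of its $|J|-1$ largest eigenvalues. Using $z\le e^{z-1}$ for each of these eigenvalues and then for $y$, we get
\[
\frac{Z(G)}{Z(G/J)}\cdot\frac{\sum_{a\in J}C_a}{\prod_{a\in J}C_a}\le e^{1-y}\le\frac1y .\qedhere
\]
\end{proof}

\subsubsection{The degree of a fixed vertex}

\begin{proof}[Proof of Lemma \ref{lem:eigen}]
Let $\mathcal B$ be the matrix with rows $\sqrt{c(e)}\nabla_e^{\top}$. Its range is the star space, and $\mathcal B^{\top}\mathcal B=L\preceq2D$. So $\frac12\mathcal BD^{-1}\mathcal B^{\top}$ has norm at most $1$ and range in the star space, which implies that it is $\preceq Y$. Restricting to the edges at $x$ gives
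\[
Y_x\succeq\tfrac12z_xz_x^{\top}+\tfrac12\diag(p(v,x))_v\succeq\tfrac12\diag(p(v,x))_v .
\]
The monotonicity of eigenvalues gives a).

If $Y_x\succeq\alpha ff^{\top}$ for a unit vector $f$, then testing against $f-\langle f,z_x\rangle z_x$ shows that
\begin{equation}\label{eq:test}
\lambda_2(x)\ge\alpha\big(1-\langle f,z_x\rangle^2\big).
\end{equation}
Taking $f=\one_u$ and $\alpha=p(u,x)/2$ gives b).

For c), let $h=\mathcal B(\one_x+\one_u)$. This vector is nonzero because $N\ge3$, and $Y\succeq hh^{\top}/\|h\|^2$. Its restriction to the edges at $x$ has entries $\sqrt{c(x,v)}$ for $v\ne u$, and $0$ for $v=u$. The squared norm of the restriction is $C_x-c(x,u)$, which is at least half of $\|h\|^2=C_x+C_u-2c(x,u)$. So \eqref{eq:test} applies with $\alpha=1/2$ and with $f$ the normalized restriction, for which $\langle f,z_x\rangle^2=1-p(x,u)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bernoulli}]
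Let $\delta$ be the total variation distance; we may assume $\delta\le1/(2e)$. For $0<z\le1$, put
\[
\psi(z)=-\log\E(1-z)^\xi=\sum_{j\ge1}\frac{z^j}j\sum_i\lambda_i^j .
\]
From $|e^{-\psi(z)}-e^{-z}|\le\delta$ we get $|\psi(z)-z|\le2e\delta$. Comparing the series term by term,
\[
\nu/2\le\psi(1)-\mu\le2\big(\psi(1)-2\psi(1/2)\big)\le12e\delta .
\]
Hence $\nu\le24e\delta$ and $|\mu-1|\le14e\delta$.
\end{proof}

\section{Arbitrary networks}\label{sec:general}

\subsection{Proofs of the results}\label{sub:res3}

\subsubsection{The coupling with the mixed model}

Any nonempty $\LL\subseteq E$ can serve as the set of light edges in Definition \ref{def:mix}. We denote the resulting model by $\mix(\LL)$. Let $A_\LL$ be the conductance matrix of the light edges, and set
\[
m=A_\LL\one,\qquad M=L+A_\LL,\qquad Q=M^{-1}A_\LL,\qquad\tau=\tr Q^2 .
\]
The matrix $M$ is the sum of $\diag(m)$ and the Laplacian of the heavy edges. Each component of the heavy graph meets a light edge, so $M$ is positive definite and $M^{-1}$ has nonnegative entries. As $M\one=m$, the matrix $Q$ is stochastic; it describes the random walk observed after each light step. It is similar to the symmetric matrix $M^{-1/2}A_\LL M^{-1/2}$. Hence its eigenvalues, which we denote by $\theta_i$ in this section, lie in $[-1,1]$, and $1\le\tau\le N$.

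\begin{lemma}\label{lem:couple}
For every nonempty $\LL\subseteq E$ there is a coupling with $\E|\wst\triangle\mix(\LL)|\le10\sqrt{N\tau}$.
\end{lemma}

\begin{lemma}\label{lem:trace}
For the light edges of Definition \ref{def:mix}, we have $\tau\le16N/k$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
The two lemmata give a). For $\LL=E$, the mixed model is the 1-out model and $Q=P$, which gives the upper bound in b). The lower bound holds because the 1-out model has $\frac12\tr P^2$ double edges in expectation, while a tree has none.
\end{proof}

\subsubsection{Passing to the limit}

For a finite rooted tree $T$ and multigraphs $\omega,\omega'$ on $V$, we have
\begin{equation}\label{eq:lip}
\big|\P(B_\omega(X,r)\cong T)-\P(B_{\omega'}(X,r)\cong T)\big|\le4|T|^r\,\frac{|\omega\triangle\omega'|}N .
\end{equation}
To see this, we may assume that they differ in one edge $e$. Suppose that $B(x,r)\cong T$ holds in exactly one of them. In that multigraph, an endpoint of $e$ is joined to $x$ by a path of length less than $r$ whose vertices all have degree less than $|T|$. For each of the two multigraphs and each endpoint, there are at most $|T|^r$ such paths.

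\begin{lemma}\label{lem:wsf}
Fix $k$. Definition \ref{def:wsf} makes sense for every limit of $k$-sketches. If $(\Sk_k(\cc_n),X)$ converges in law to $(\Sk_k,o)$, then $\wsf(\Sk_k(\cc_n))$ converges locally to the component of $o$ in $\wsf(\Sk_k)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Write $\mathcal T_n=\wst(\cc_n)$ and $\mathcal F_{k,n}=\wsf(\Sk_k(\cc_n))$. Directing a spanning tree of $V^{\mathrm w}$ towards $\rho$ assigns to each vertex a heavy edge or its arrow, without creating a heavy cycle. Every such assignment arises exactly once. So, after averaging over the choice of the arrows, $\wst(V^{\mathrm w})$ with all its arrows put back has the law of $\mix_k$. Deleting the loose arrows leaves $\mathcal F_{k,n}$.

Let $\alpha_{k,n}N$ be the expected number of deleted arrows. By Theorem \ref{thm:mix} a), all these objects can be coupled with $\mathcal T_n$ so that
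\begin{equation}\label{eq:close}
\E|\mathcal T_n\triangle\mix_k|\le40N/\sqrt k,\qquad \E|\mathcal T_n\triangle\mathcal F_{k,n}|\le(\alpha_{k,n}+40/\sqrt k)N .
\end{equation}
The degrees of $\mathcal F_{k,n}$ are at most $2k$, so Lemma \ref{lem:wsf} gives
\[
\lim_{n\to\infty}\alpha_{k,n}=\alpha_k:=1-\tfrac12\E\deg_{\wsf(\Sk_k)}(o).
\]

Suppose first that $\alpha_k\to0$. By \eqref{eq:close},
\[
\limsup_n\E(\deg_{\mathcal T_n}(X)-2k)^+\le2(\alpha_k+40/\sqrt k).
\]
So the degrees are uniformly integrable, and the balls of $\mathcal T_n$ are tight. By \eqref{eq:lip}, \eqref{eq:close} and Lemma \ref{lem:wsf}, for every finite rooted tree $T$,
\[
\limsup_n\big|\P(B_{\mathcal T_n}(X,r)\cong T)-\P(B_{\wsf(\Sk_k)}(o,r)\cong T)\big|\le4|T|^r(\alpha_k+40/\sqrt k).
\]
Hence the two probabilities have a common limit, as $n\to\infty$ and as $k\to\infty$ respectively. By tightness, these limits sum to $1$ over $T$ for each $r$. This proves both convergence statements.

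Conversely, suppose that $\mathcal T_n$ has a local limit. The edges meeting the vertices of degree greater than $d$ form a forest. Their number is therefore at most the number of their endpoints, and each endpoint has a $2$-ball with more than $d$ vertices. Thus
\[
\E\big[\deg_{\mathcal T_n}(X);\ \deg_{\mathcal T_n}(X)>d\big]\le2\,\P(|B_{\mathcal T_n}(X,2)|>d),
\]
and the degrees are uniformly integrable. At most $N/k$ vertices receive more than $k$ arrows, and each deleted arrow is an edge of $\mix_k$ at one of them. By \eqref{eq:close},
\[
\alpha_{k,n}\le\frac{40}{\sqrt k}+\frac{\sqrt k}k+\E\big(\deg_{\mathcal T_n}(X)-\sqrt k\big)^+ .
\]
The right-hand side tends to zero as $k\to\infty$, uniformly in $n$.
\end{proof}

\subsection{Proofs of the lemmata}

\subsubsection{Interpolating between the two models}

The coupling in \cite{MP} comes from an entropy bound, which relies on the graph having many spanning trees. No such count is available for arbitrary conductances. We instead differentiate along a path of networks that joins the two models.

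\begin{proof}[Proof of Lemma \ref{lem:couple}]
By Kantorovich duality, it suffices to show that
\[
|\E\phi(\wst)-\E\phi(\mix(\LL))|\le10\sqrt{N\tau}
\]
for every $1$-Lipschitz function $\phi$ on the finite multisets of edges.

For $0\le t<1$, define a network $G^t$ on $V\cup\{\rho\}$. The heavy edges are unchanged. A light edge $e=uv$ is replaced by an edge $uv$ of conductance $tc(e)$ and two \emph{ground edges} $u\rho$ and $v\rho$, each of conductance $(1-t)c(e)$. When we evaluate $\phi$, all three count as copies of $e$. Let $\mathcal T^t=\wst(G^t)$ and $h(t)=\E\phi(\mathcal T^t)$. Directing $\mathcal T^0$ towards $\rho$ shows that $h(0)=\E\phi(\mix(\LL))$. The Laplacian of $G^t$, restricted to $V$, is $L_t=M-tA_\LL$.

\emph{The derivative.} We show that
\begin{equation}\label{eq:derivative}
|h'(t)|\le2\sum_i\frac{|\theta_i|}{1-t\theta_i}.
\end{equation}
Let $L_t(\mathbf x)$ be obtained from $L_t$ by multiplying each $c(e)$ by a variable $x_e$. Let $\Phi$ be the linear functional on polynomials that sends the monomial $\prod_{e\in\omega}x_e$ to $\phi(\omega)$. Then $h(t)=\Phi(\det L_t(\mathbf x))/\det L_t$. Fix $t$, and subtract a constant from $\phi$ so that $h(t)=0$. Jacobi's formula gives
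\[
h'(t)=-\frac1{\det L_t}\sum_{u,v}A_\LL(u,v)\,\Phi\big(x_{uv}\adj(L_t(\mathbf x))_{uv}\big).
\]
The polynomial $\adj(L_t(\mathbf x))_{uv}$ has nonnegative coefficients, whose sum is $L_t^{-1}(u,v)\det L_t$. Since $\phi$ is $1$-Lipschitz, dropping the factors $x_{uv}$ changes the last expression by at most $\tr(A_\LL L_t^{-1})$. In terms of the symmetric matrix $\mathcal M=\Phi(\adj L_t(\mathbf x))/\det L_t$, we obtain
\begin{equation}\label{eq:twotraces}
|h'(t)|\le\tr(A_\LL L_t^{-1})+|\tr(A_\LL\mathcal M)| .
\end{equation}

Write $L_t(\mathbf x)=\sum_jx_jg_jg_j^{\top}$. Here $j$ runs over the edges of $G^t$, the variable $x_j$ is that of the corresponding edge of $G$, and $g_j\in\mathbb R^V$ is the weighted incidence vector. For a nonzero $y\in\mathbb R^V$, the Cauchy--Binet formula gives
\[
y^{\top}\adj(L_t(\mathbf x))\,y=\det(L_t(\mathbf x)+yy^{\top})-\det L_t(\mathbf x)=\sum_{|\omega|=N-1}\det\big(y,(g_j)_{j\in\omega}\big)^2\prod_{j\in\omega}x_j .
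\]
The weights on the right sum to $y^{\top}L_t^{-1}y\,\det L_t$. After normalization, they form the determinantal measure of $\{(\langle f,g_j\rangle)_j:f\perp y\}$. This is a subspace of codimension one in the star space of $G^t$. By (F2), a sample from this measure is obtained by deleting one edge of $\mathcal T^t$. So the mean of $\phi$ under it lies in $[-1,1]$.

We have shown that $|y^{\top}\mathcal My|\le y^{\top}L_t^{-1}y$ for all $y$. In other words, $L_t^{1/2}\mathcal ML_t^{1/2}$ has norm at most $1$. The eigenvalues of $L_t^{-1/2}A_\LL L_t^{-1/2}$ are $\theta_i/(1-t\theta_i)$. Thus \eqref{eq:twotraces} implies \eqref{eq:derivative}.

From now on, let $\epsilon=\sqrt{\tau/N}$ and $t=1-\epsilon$. We have $\sum_i|\theta_i|\le\sqrt{N\tau}$, and $|\theta|/(1-z\theta)\le|\theta|+\theta^2/(1-z)$ for $0\le z<1$. Integrating \eqref{eq:derivative} gives
\begin{equation}\label{eq:first}
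|h(t)-h(0)|\le2\sqrt{N\tau}+2\tau\log(1/\epsilon)\le4\sqrt{N\tau}.
\end{equation}

\emph{Removing the ground edges.} By Kirchhoff's formula and $\diag(m)\preceq M$, the expected number of ground edges in $\mathcal T^t$ is
\[
\epsilon\sum_vm(v)L_t^{-1}(v,v)\le\epsilon\tr(ML_t^{-1})=\sum_i\frac{\epsilon}{1-t\theta_i}\le\sum_i(\epsilon+|\theta_i|)\le2\sqrt{N\tau}.
\]
Add to $G^t$ a parallel copy of each light edge $e$, with conductance $\epsilon c(e)$. Let $\mathcal T^+$ be the weighted spanning tree of this larger network. In expectation it uses at most $\epsilon N$ of the new copies. By (F3), we may assume that its other edges lie in $\mathcal T^t$. Both trees have $N$ edges, so
\begin{equation}\label{eq:second}
|\E\phi(\mathcal T^+)-h(t)|\le2\epsilon N=2\sqrt{N\tau},
\end{equation}
and $\mathcal T^+$ also has at most $2\sqrt{N\tau}$ ground edges in expectation.

Deleting $\rho$ from the larger network leaves $G$, with each light edge split into two parallel edges. By (F3) again, $\mathcal T^+$ without its ground edges can be placed inside $\wst(G)$. Hence $|\E\phi(\mathcal T^+)-\E\phi(\wst)|\le4\sqrt{N\tau}$. Adding \eqref{eq:first} and \eqref{eq:second} completes the proof.
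\end{proof}

\subsubsection{The trace bound for light edges}

\begin{proof}[Proof of Lemma \ref{lem:trace}]
If the only light edge was chosen arbitrarily, then $Q$ has rank two and $\tau\le2\le16N/k$. Otherwise, choose for each light edge an endpoint as in Definition \ref{def:mix}. Put $W(u,v)=c(u,v)$ if $uv$ is light and $u$ is its chosen endpoint, and $W(u,v)=0$ otherwise. Then $A_\LL=W+W^{\top}$, so
\begin{equation}\label{eq:HS}
\tau\le4\|M^{-1/2}WM^{-1/2}\|_{\mathrm{HS}}^2=4\sum_v\sum_uW(u,v)h_v(u),\qquad h_v:=M^{-1}WM^{-1}\one_v .
\end{equation}
Recall that $M^{-1}m=\one$, and note that $W\one\le m$ and $W^{\top}\one\le m$. It follows that $h_v$ and $Mh_v$ are nonnegative, and that
\begin{equation}\label{eq:masses}
\one^{\top}Mh_v\le m^{\top}M^{-1}\one_v=1,\qquad\sum_vm(v)h_v=M^{-1}W\one\le\one .
\end{equation}

Fix $v$. Let $y_v=2h_v(V)/k$ and $S=\{u:h_v(u)>y_v\}$, so that $|S|\le k/2$. If $W(u,v)>0$, then $u$ has $k$ distinct neighbours joined to it by conductance at least $W(u,v)$. At least $k/2$ of them lie outside $S$. Therefore
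\begin{align*}
1\ge\sum_{u\in S}(Mh_v)(u)&=\sum_{u\in S}\Big(m(u)h_v(u)+\sum_{z\notin S:\ uz\text{ heavy}}c(u,z)\big(h_v(u)-h_v(z)\big)\Big)\\
&\ge\sum_{u\in S}c(u,V\setminus S)\big(h_v(u)-y_v\big)\ge\frac k2\sum_uW(u,v)\big(h_v(u)-y_v\big)^+ .
\end{align*}
This gives
\[
\sum_uW(u,v)h_v(u)\le\frac2k+m(v)y_v=\frac2k\big(1+m(v)h_v(V)\big).
\]
By \eqref{eq:masses}, the sum of the right-hand side over $v$ is at most $4N/k$. The lemma now follows from \eqref{eq:HS}.
\end{proof}

\subsubsection{The wired forest of a sketch}

As in \cite[Proposition 7.1]{AL}, we combine monotonicity with a count of edges. Since the ratios may degenerate, the count has to be uniform in the conductances. We achieve this by wiring a sparse random set of vertices.

\begin{proof}[Proof of Lemma \ref{lem:wsf}]
\emph{The definition.} On a fixed finite connected multigraph, the law of $\wst$ converges whenever all ratios of conductances converge in $[0,\infty]$, and the limit depends continuously on the limiting ratios. To see this, note that the probability of a given tree is a product of single edge probabilities in successive contractions. So it suffices to consider $\P(e\in\wst)$ for $e=uv$. Scale the conductances so that $c(e)=1$. By Kirchhoff's formula and the Dirichlet principle,
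\[
\frac1{\P(e\in\wst)}=\min\Big\{\sum_{e'}c(e')(\nabla_{e'}^{\top}f)^2:\ 0\le f\le1,\ f(u)=1,\ f(v)=0\Big\}.
\]
With the convention $\infty\cdot0=0$, this minimum is a continuous function of the $c(e')\in[0,\infty]$. Lower semicontinuity follows from compactness. For upper semicontinuity, use a minimizer of the limiting problem as a test function.

Each finite heavy component of a sketch contains the tail of an arrow, and this property passes to limits. Hence $U^{\mathrm w}$ is connected, and $\wst(U^{\mathrm w})$ is defined for limit sketches as well. By (F2) and continuity, the probability that it contains a given finite set of edges increases with $U$. By inclusion--exclusion, the weak limit exists and does not depend on the exhaustion.

\emph{A uniform estimate.} Consider the sketch of a finite network, and let $R\ge1$ be an integer. For an edge $e$ of $V^{\mathrm w}$, let $U_e$ be the set of vertices within distance $R$, in the heavy graph, of an endpoint of $e$ other than $\rho$. Put
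\[
\delta_e=\P(e\in\wst(V^{\mathrm w}))-\P(e\in\wst(U_e^{\mathrm w}))\ge0 .
\]
We claim that
\begin{equation}\label{eq:local}
\sum_e\delta_e\le2N/\sqrt R .
\end{equation}
Let $S$ contain each vertex of $V$ independently with probability $\epsilon=R^{-1/2}$. Run the random walk on $V^{\mathrm w}$ from $v$ until it hits $S\cup\{\rho\}$. Call it \emph{successful} if $v\notin S$ and it visits no vertex of $V$ at heavy distance more than $R$ from $v$. To get that far, the walk must first visit at least $R$ distinct vertices, none of which lies in $S$. So success has probability at least $1-\epsilon-(1-\epsilon)^R\ge1-2\epsilon$.

For $e\ni v$, let $a(v,e)$ be the probability that the walk is successful and that its loop erasure starts with $e$. A successful walk stays in $U_e$ until it stops. So $a(v,e)$ is at most the probability that the path from $v$ to $\rho$ in $\wst((U_e\setminus S)^{\mathrm w})$ starts with $e$. These events are disjoint for the two endpoints of $e$. By (F2),
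\[
\sum_e\P(e\in\wst(U_e^{\mathrm w}))\ge\sum_e\P\big(e\in\wst((U_e\setminus S)^{\mathrm w})\big)\ge\sum_{v\in V}\sum_{e\ni v}a(v,e)\ge(1-2\epsilon)N .
\]
Since $\wst(V^{\mathrm w})$ has $N$ edges, this proves \eqref{eq:local}.

\emph{Convergence.} Fix $r$ and a finite rooted multigraph $H$. For a rooted sketch $(\Sk,x)$, let $U(x)$ be the set of vertices within distance $r+R$ of $x$. Put back the edges and the arrows of $\wst(U(x)^{\mathrm w})$, and delete the loose arrows. Let $f_R(\Sk,x)$ be the probability that the resulting $r$-ball around $x$ is isomorphic to $H$. By the first part of the proof, $f_R$ is continuous, and it tends to $\P(B_{\wsf(\Sk)}(x,r)\cong H)$ as $R\to\infty$.

The $r$-ball depends only on the edges and arrows $e$ that have an endpoint within distance $r-1$ of $x$ in the sketch. For each of them, $U_e\subseteq U(x)$. On a finite network, couple $\wst(U(x)^{\mathrm w})\subseteq\wst(V^{\mathrm w})$. The two trees disagree at such an $e$ with probability at most $\delta_e$, and each $e$ is relevant to at most $2(2k)^r$ vertices $x$. By \eqref{eq:local},
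\[
\big|\P\big(B_{\wsf(\Sk_k(\cc_n))}(X,r)\cong H\big)-\E f_R(\Sk_k(\cc_n),X)\big|\le\frac{4(2k)^r}{\sqrt R}.
\]
Letting $n\to\infty$ and then $R\to\infty$ completes the proof.
\end{proof}

\end{document}
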